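# Which walls admit closed-form 'bouncing' Gaussian wave packets?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian wave packet minus its mirror image describes a bounce from a single flat wall, and its norm, even moments and autocorrelation function are known exactly. We extend these formulas, with radial moments of every order, to all finite systems of mirrors in any dimension. We also construct exactly normalized two-term solutions for a family of curved walls, which begins in four dimensions. We then prove that no other fixed wall admits a finite sum of Gaussians, whatever their number, widths, positions and momenta. With polynomial prefactors and diagonalizable width matrices, the admissible walls are exactly the harmonic cones. For isotropic Gaussians we also determine all admissible moving walls. One consequence is that a particle bouncing under gravity has no solution of this form, even for a short time.

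## I. Introduction

Gaussian wave packets owe much of their usefulness to the fact that nearly everything about them can be computed by hand. Sometimes this survives the addition of an infinite wall. The difference $\psi(x,t)-\psi(-x,t)$ of a free solution and its image solves the half-line problem [1], and has been used to study the collision in detail [2]. Belloni, Doncheski and Robinett [3] found the exact normalization, second moments and autocorrelation function of the Gaussian difference solution, for any initial position $x_0$ and momentum $p_0$. They treated the odd moments approximately. Dodonov and Andreata [4] studied the mean position and momentum of a packet near a single mirror.

Less is known for other boundaries. Robinett [5] constructed image solutions in wedges of angle $\pi/n$, but reported that their normalization has no comparably compact form for $n>2$. Certain moving walls can be handled by rescaling [6]. The bouncer in a gravitational field is usually treated by eigenfunction expansions and numerical work [7]. None of these studies decides which boundaries allow a closed-form Gaussian solution.

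The closest general results that we know are due to Agranovsky and Quinto. They described the sets on which a solution of the wave equation vanishes at all times, for compactly supported data in the plane [8] and for finitely supported data in any dimension [9]. Apart from lower-dimensional pieces, these sets lie in *harmonic cones*, the zero sets of homogeneous harmonic polynomials. In wave packet language, Ref. [9] covers fixed walls and isotropic Gaussians with a common width and zero momentum.

Here we enlarge the list of exact solutions and then show where it ends. Section II extends the formulas of Ref. [3] to every finite reflection group, including all the wedges of Ref. [5]. Section III gives exact results for curved walls. Section IV contains the main results, which classify the admissible fixed and moving walls. Their proofs start from a transcendence theorem of Ax [10].

## II. 'Bouncing' packets between several mirrors

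We set $\hbar=m=1$, work in $d$ dimensions, and write $v^2=v\cdot v$ without complex conjugation. The general free Gaussian is

$$
g_{M,a}(x,t)=\frac{e^{-E}}{\sqrt{\det(M+it)}},\qquad E=\tfrac12(x-a)\cdot(M+it)^{-1}(x-a). \tag{1}
$$

Here $a\in\mathbb C^d$, and $M$ is a complex symmetric matrix with positive definite real part, so its eigenvalues have positive real parts. The Fourier transform is $\exp[-\tfrac12p\cdot(M+it)p-ip\cdot a]$. We call a Gaussian *round* if $M$ is a multiple of the identity.

The textbook packet $\psi_G$ is the normalized round Gaussian with $M=\beta^2$ and $a=x_0+i\beta^2p_0$. Its center and width are

$$
X(t)=x_0+p_0t,\qquad \beta_t=\sqrt{\beta^2+t^2/\beta^2}.
$$

Let $W$ be a finite group generated by reflections in hyperplanes through the origin. Its mirrors divide space into $|W|$ congruent chambers [11]. In one chamber we take

$$
\tilde\psi=N\sum_{w\in W}(\det w)\,\psi_w,\qquad \psi_w(x,t)=\psi_G(w^{-1}x,t), \tag{2}
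$$

which vanishes on every mirror. We assume that no mirror contains both $x_0$ and $p_0$. The vectors $wa$ are then distinct, so the sum is nonzero.

Let $O$ be a function of $r=|x|$ or of the Hamiltonian $H$. In the chamber, $H$ acts as the free Hamiltonian does on alternating functions. Every chamber therefore contributes equally to the integral over all space, and

$$
\langle O\rangle=N^2\sum_w(\det w)\,\langle\psi_G|O|\psi_w\rangle_{\mathbb R^d}. \tag{3}
$$

This is the unfolding step of Ref. [3], in the form familiar from Slater determinants [12].

Now define

$$
z_w=\frac{\bar a\cdot(a-wa)}{2\beta^2},\qquad Z(u)=\sum_w(\det w)\,e^{-uz_w}. \tag{4}
$$

Completing the square and using $(wa)^2=a^2$, we find

$$
\overline{\psi_G}\,\psi_w=\frac{e^{-z_w}}{(\pi\beta_t^2)^{d/2}}\,e^{-(x-X_w)^2/\beta_t^2},\qquad X_w^2=X^2-\beta_t^2z_w, \tag{5}
$$

where $X_w=\tfrac12\beta_t^2\,[\bar a/(\beta^2-it)+wa/(\beta^2+it)]$. The same formula holds in momentum space, with $\beta_t\to1/\beta$, $X\to p_0$ and $X_w\to i(\bar a-wa)/2\beta^2$. Each term of Eqn. (3) is thus an ordinary Gaussian average, continued analytically to a complex center. This gives the following.

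**Result 1.** *For every finite reflection group, $N^{-2}=Z(1)$. With $F=Z'(1)/Z(1)$,*

$$
\langle r^2\rangle_t=X^2+\frac d2\beta_t^2+\beta_t^2F,\qquad
\langle p^2\rangle=p_0^2+\frac{d}{2\beta^2}+\frac{F}{\beta^2}. \tag{6}
$$

*More generally, for every $\nu>-d$,*

$$
\langle r^\nu\rangle_t=\frac{\beta_t^\nu\,\Gamma\!\left(\frac{d+\nu}2\right)}{\Gamma\!\left(\frac d2\right)Z(1)}\sum_w(\det w)\,e^{-z_w}\,{}_1F_1\!\left(-\frac\nu2;\frac d2;z_w-\frac{X^2}{\beta_t^2}\right). \tag{7}
$$

*The moments of $\sqrt{2H}$ follow by replacing $\beta_t$ with $1/\beta$ and $X$ with $p_0$. The autocorrelation function is related to the free one, $A_G$, by*

$$
\tilde A(t)=\langle e^{-iHt}\rangle=A_G(t)\,\frac{Z\big(1/(1+it/2\beta^2)\big)}{Z(1)}. \tag{8}
$$

For $d=1$ we have $Z(u)=1-e^{-uz_0}$, with $z_0=x_0^2/\beta^2+\beta^2p_0^2$. Equations (6) and (8) then reduce to the results of Ref. [3]. Equation (7) supplies all the odd moments as well (compare Ref. [4] for the first).

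For a wedge of angle $\pi/n$, a packet released at rest from the polar position $(r_0,\theta_0)$ has

$$
N^{-2}=\sum_{k=0}^{n-1}\left[e^{-(r_0/\beta)^2\sin^2(\pi k/n)}-e^{-(r_0/\beta)^2\sin^2(\theta_0-\pi k/n)}\right].
$$

The normalization left open in Ref. [5] is therefore elementary. For $d$ impenetrable particles on a half-line, $W$ consists of the signed permutations, and

$$
Z(u)=e^{-u\,\bar a\cdot a/2\beta^2}\det\left[2\sinh(u\bar a_ja_k/2\beta^2)\right].
$$

## III. Difference solutions for curved walls

Two Gaussians can also cancel on a surface which is not flat. Let $d=2n$ with $n\ge2$, and confine the particle to the region

$$
q(x)\equiv\sum_{j=1}^nc_j\,x_{2j-1}x_{2j}>0,\qquad c_j>0. \tag{9}
$$

We call $q=0$ a *balanced cone*, because the eigenvalues of $q$ come in opposite pairs. Further coordinates can be added by multiplying the solution below by a free Gaussian.

For equal $c_j$, a rotation turns the cone into the surface $|\mathbf r_1|=|\mathbf r_2|$ for two particles. This surface is known as an exact node in triplet helium [13]. The construction below also allows unequal $c_j$.

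Rescale $q$ so that $c_j=\sin\theta_j$, and choose $0<\rho<\lambda$. Let $M_\pm$ be block diagonal, with $2\times2$ blocks

$$
\lambda+\rho\begin{pmatrix}\cos\theta_j&\pm\sin\theta_j\\ \pm\sin\theta_j&-\cos\theta_j\end{pmatrix}.
$$

The displayed matrix squares to the identity, so $M_\pm+it$ is easily inverted. With $\delta=(\lambda+it)^2-\rho^2$, the difference $\tilde\psi=N(g_{M_+,0}-g_{M_-,0})$ is

$$
\tilde\psi=\frac{2N}{\delta^{n/2}}\exp\left[-\frac{(\lambda+it)r^2-\rho\sum_j\cos\theta_j\,(x_{2j-1}^2-x_{2j}^2)}{2\delta}\right]\sinh\frac{\rho\,q(x)}{\delta}. \tag{10}
$$

This vanishes on the cone at all times.

Reversing all the even coordinates changes the sign of both $q$ and $\tilde\psi$. Overlaps on $q>0$ are therefore half of those on all space. In momentum space, the overlap of $g_{M,0}$ at time zero with $g_{M',0}$ at time $t$ is $(2\pi)^n\det(M+M'+it)^{-1/2}$ for real $M$. This gives the norm and $\tilde A(t)$, and hence $\langle p^2\rangle=2i\tilde A'(0)$.

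For the position spread, let $J$ be a quarter turn in each of the $n$ coordinate planes. Then $M_\pm^{-1}=J^TM_\pm J/(\lambda^2-\rho^2)$. The initial wave function is thus a rotated and rescaled copy of its Fourier transform, and $\langle r^2\rangle_0=(\lambda^2-\rho^2)\langle p^2\rangle$. It is also real, so $\langle r^2\rangle_t=\langle r^2\rangle_0+t^2\langle p^2\rangle$.

**Result 2.** *Define*

$$
Y(\tau)=(\tau^2-4\rho^2)^{-n/2}-\prod_{j=1}^n(\tau^2-4\rho^2\cos^2\theta_j)^{-1/2}.
$$

*The packet in Eqn. (10) has $N^{-2}=(2\pi)^nY(2\lambda)$, and*

$$
\tilde A(t)=\frac{Y(2\lambda+it)}{Y(2\lambda)},\qquad
\langle p^2\rangle=-\frac{2Y'(2\lambda)}{Y(2\lambda)},\qquad
\langle r^2\rangle_t=(\lambda^2-\rho^2+t^2)\langle p^2\rangle. \tag{11}
$$

## IV. Other Gaussian solutions and the walls they allow

From now on, a *packet* means a finite, nonempty sum

$$
\psi=\sum_jP_j(\nabla)\,g_{M_j,a_j}=\sum_jR_j(x,t)\,g_{M_j,a_j}, \tag{12}
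$$

with distinct pairs $(M_j,a_j)$ and nonzero polynomials $P_j$. Each $R_j$ is polynomial in $x$ and rational in $t$. We write $E_j$ for the exponent in Eqn. (1), and call the packet *plain* if every $R_j$ is constant. Distinct Gaussians are linearly independent over the polynomials, so $\psi$ is nonzero and determines its terms.

Equation (12) is the free evolution of an arbitrary finite sum of polynomials times normalizable Gaussians. Allowing smooth time-dependent parameters in such a sum gives nothing more. Indeed, if the sum solves the free equation inside a region, it does so for all $x$ by analyticity.

A *wall* is a connected real-analytic hypersurface $\Sigma$ in space-time, however small, on which $\psi=0$. Analyticity costs nothing, since any $C^1$ hypersurface of zeros is analytic on a dense open subset. To see this, take a point of a given open piece at which $\psi$ vanishes to the least order $k$. The real or imaginary part of some derivative of order $k-1$ vanishes on the piece and has nonzero gradient at that point.

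### A. How Gaussians can cancel

We use the following theorem of Ax [10]. Let $f_1,\dots,f_n$ be analytic functions of several variables which are *independent*, meaning that no nontrivial rational linear combination of them is constant. Then the field $\mathbb C(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})$ has transcendence degree over $\mathbb C$ at least $n$ plus the rank of the Jacobian matrix of the $f_k$.

Let $K$ be the field generated over $\mathbb C$ by the coordinates $x,t$ restricted to $\Sigma$. For independent $f_1,\dots,f_n\in K$, the theorem implies

$$
\operatorname{trdeg}_{\mathbb C}K(e^{f_1},\dots,e^{f_n})\ge n+d. \tag{13}
$$

To derive this, append to the list nonzero complex multiples of $d$ coordinates which locally parametrize $\Sigma$. Independence can be preserved, since it excludes only countably many multipliers at each step. The theorem gives the bound $n+2d$. Discarding the $d$ extra exponentials lowers it by at most $d$.

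We say that two terms of Eqn. (12) are in the same *class* if $E_j-E_k$ is constant on $\Sigma$.

**Lemma.** *The polynomials vanishing on a wall are the multiples of one real polynomial $Q(x,t)$, irreducible over $\mathbb C$. The terms of each class separately sum to zero on the wall.*

*Proof.* Suppose that no nonzero polynomial vanishes on $\Sigma$. Then $K$ is the field of rational functions in $d+1$ variables. Choose an integer basis $f_1,\dots,f_n$ of the additive group generated by the $E_j$.

As functions of $t$, the $f_k$ vanish at infinity and have poles only in the upper half-plane. Their conjugates $\bar f_k$ have poles only in the lower half-plane. If a rational combination of all $2n$ functions is constant, its $f$ part and its $\bar f$ part have no poles, so both are zero. The $2n$ functions are therefore independent. By Eqn. (13), $K(e^f,e^{\bar f})$ has transcendence degree at least $2n+d$.

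However, $\psi=0$ is a nontrivial algebraic relation among the $e^{f_k}$. The $e^{-E_j}$ are distinct Laurent monomials in them, and the coefficients are nonzero and algebraic over $K$. Likewise, $\bar\psi=0$ is a relation among the $e^{\bar f_k}$. The transcendence degree is thus at most $(d+1)+2(n-1)=2n+d-1$, a contradiction.

The ideal of polynomials vanishing on $\Sigma$ is therefore nonzero, and $K$ has transcendence degree $d$. The ideal is prime because $\Sigma$ is connected and analytic. Having height one, it has a single irreducible generator. It is closed under conjugation, so the generator can be taken real.

Finally, choose $f_k\in K$ which form a basis, modulo constants, of the group generated by the $E_j$ on $\Sigma$. Equation (13) shows that the $e^{f_k}$ are algebraically independent over $K$. Different classes contribute different monomials to $\psi$, so each class must vanish separately. ∎

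### B. Fixed walls

A fixed wall is the product of a surface $S\subset\mathbb R^d$ and a time interval. Its polynomial $Q$ depends only on $x$, and by analyticity $\psi$ vanishes on $S$ at all times. We call the wall *flat* if $Q$ is linear, and *curved* otherwise. We write $s=it$, so that $\partial_s\psi=\tfrac12\nabla^2\psi$.

**Result 3.** *Suppose that $M_j$ is diagonalizable over $\mathbb C$ whenever $R_j$ is not constant. Then all fixed walls of the packet lie in one cone $h(x-x_*)=0$, where $h$ is a nonzero real homogeneous harmonic polynomial and $x_*$ is the real part of the mean of the $a_j$. Conversely, every harmonic cone carries a packet.*

*Proof.* Call $b\in\mathbb C^d$ a *vertex* of $Q$ if $(x-b)\cdot\nabla Q=(\deg Q)\,Q$. The vertices form an affine subspace closed under conjugation. We first show that $x_*$ is a vertex for every wall.

*Flat walls.* The sum of $\psi$ and its reflection vanishes on the hyperplane, together with its normal derivative. The Schrödinger equation makes all higher normal derivatives vanish too. Hence $\psi$ is odd under the reflection. The reflection then permutes the $a_j$ and fixes their mean, so $x_*$ lies on the hyperplane.

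*Curved walls.* We show that every $a_j$ is a vertex. Suppose first that term $j$ shares a class with another term $k$. For large $s$,

$$
2E_j=\frac{(x-a_j)^2}{s}-\frac{(x-a_j)\cdot M_j(x-a_j)}{s^2}+\cdots.
$$

The constant value of $E_j-E_k$ on the wall must be zero, and $Q$ divides each coefficient of its expansion. The first coefficient has degree at most one, so it vanishes and $a_j=a_k$. The second gives

$$
Q\propto(x-a_j)\cdot(M_j-M_k)(x-a_j), \tag{14}
$$

which has $a_j$ as a vertex.

Suppose instead that the term is alone in its class, and drop its index. By the Lemma, $Q$ divides $R$. Thus $R$ is not constant, and $M$ is diagonalizable, with eigenprojections $\Pi_\lambda$. The Schrödinger equation becomes

$$
\partial_sR=\tfrac12\nabla^2R-\sum_\lambda\frac{D_\lambda R}{s+\lambda},\qquad D_\lambda=[\Pi_\lambda(x-a)]\cdot\nabla.
$$

Let $(s+\lambda)^mR_0(x)$ be the leading Laurent term of $R$ at $s=-\lambda$. The terms of order $m-1$ give $D_\lambda R_0=-mR_0$.

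Write $R_0=Q^\ell T$, where $\ell\ge1$ and $Q$ does not divide $T$. The product rule shows that $Q$ divides $T\,D_\lambda Q$, and hence $D_\lambda Q$. Summing over $\lambda$, we see that $Q$ divides $(x-a)\cdot\nabla Q$. Comparison of highest-degree terms shows that $a$ is a vertex.

*The harmonic polynomial.* We adapt the lowest-moment argument of Ref. [8]. For large $s$ there is a convergent expansion

$$
\psi=s^{-d/2}\sum_{k\ge0}h_k(x)s^{-k}
$$

with polynomial coefficients. The first nonzero $h_k$ is harmonic, by the Schrödinger equation, and the $Q$ of every fixed wall divides it. Each $Q$ is real and homogeneous about $x_*$. It therefore divides the real and imaginary parts of every homogeneous component of $h_k$ about $x_*$. Any nonzero one of these serves as $h$.

Conversely, let $h$ be harmonic and homogeneous of degree $\ell$. Then

$$
h(-\nabla)\,g_{\beta^2,0}=(\beta^2+it)^{-\ell}\,h(x)\,g_{\beta^2,0} \tag{15}
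$$

is a packet which vanishes where $h$ does. ∎

In any nodal region of $h$, the angular integrals cancel from the radial moments of Eqn. (15). This leaves $\langle r^\nu\rangle_t=\beta_t^\nu\,\Gamma(\ell+\frac{d+\nu}2)/\Gamma(\ell+\frac d2)$. The case $d=\ell=1$ is the special solution of Ref. [3].

For plain packets the answer is much more restrictive, and no condition on the $M_j$ is needed.

**Result 4.** *Every fixed wall of a plain packet lies in a hyperplane or, in suitable Cartesian coordinates, in a balanced cone. On the wall the terms cancel in pairs. In particular, for $d\le3$ the walls are the mirrors of a finite reflection group, under which the packet is alternating.*

*Proof.* Across a flat wall $\psi$ is odd, so its terms cancel against their images. The flat walls lie in finitely many hyperplanes, because their equations divide $h(x-x_*)$. These hyperplanes pass through $x_*$ and are permuted by their own reflections. The reflections therefore generate a finite group.

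Now consider a curved wall. No term can be alone in its class. By Eqn. (14), $Q=(x-x_*)\cdot C(x-x_*)$ with $C$ real and symmetric. Two members of a class share a center, which is a vertex of $Q$, and their matrices satisfy $M-M'=\gamma C$ with $\gamma\ne0$.

Their exponents agree on the wall, so $(M'+s)^{-1}-(M+s)^{-1}$ is a nonzero scalar multiple of $C$. Multiply on the left by $M'+s$ and on the right by $M+s$. We find that $(M'+s)C(M+s)$ is a multiple of $C$ for every $s$. Hence

$$
M'C+CM=2\alpha C,\qquad M'CM=\mu C \tag{16}
$$

for some constants $\alpha$ and $\mu$.

Suppose the class had a third member, with matrix $M-\gamma'C$ and $\gamma'\ne\gamma$. Subtracting the two versions of the first identity would give $C^2\propto C$. Then $C$ would be semidefinite, its real zero set would be a linear subspace, and the wall would be flat.

Each class therefore has exactly two members. Their cancellation requires $\det(M+s)=\det(M'+s)$, so $\operatorname{tr}C=0$.

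Put $B=\tfrac12(M+M')-\alpha$. The identities (16) become

$$
BC+CB=0,\qquad C\left(B^2+\tfrac14\gamma^2C^2-\alpha^2+\mu\right)=0.
$$

By the first, $B$ maps the eigenspace $C=c$ into the eigenspace $C=-c$. For $c\ne0$, the second says that $B^2$ acts on both as the scalar $\alpha^2-\mu-\gamma^2c^2/4$. The two eigenspaces thus have equal dimensions, except possibly for one value of $c^2$. The condition $\operatorname{tr}C=0$ removes that exception.

A $45^\circ$ rotation in each pair of eigendirections now brings $Q$ to the form in Eqn. (9). Irreducibility requires $n\ge2$, and so $d\ge4$. ∎

Every hyperplane and every balanced cone occurs, by Secs. II and III. The proof of Result 3 also shows that a curved wall forces all the $a_j$ to be vertices. The free choice of $x_0$ and $p_0$ is therefore special to flat mirrors.

### C. Moving walls

We next allow arbitrary motion of the wall and take all the Gaussians to be round. Their widths, chirps, centers, momenta and prefactors remain arbitrary. In one dimension this covers every packet.

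**Result 5.** *Every wall of a packet made of round Gaussians satisfies*

$$
\varphi\!\left(\frac{x-x_0-p_0t}{\beta_{t-t_*}}\right)=0 \tag{17}
$$

*for some real $x_0,p_0,t_*$, some $\beta>0$, and some real $L^2$ eigenfunction $\varphi(y)$ of $-\nabla^2+y^2$. Conversely, every such moving surface carries a packet.*

*Proof.* Suppose that two terms, with parameters $(\lambda,a)$ and $(\mu,b)$, share a class. On the wall,

$$
\frac{(x-a)^2}{\lambda+it}-\frac{(x-b)^2}{\mu+it}=\text{constant}.
$$

We claim that $Q$ is linear in $(x,t)$. If $\lambda=\mu$, then $a\ne b$, and clearing the denominator gives a nontrivial linear equation. Otherwise, completing the square gives

$$
[x-e(t)]^2-c\,(\lambda+it)(\mu+it)=0,
$$

where $e(t)$ is affine in $t$ and $c$ is constant.

If $Q$ were not linear, this quadratic would be a constant multiple of $Q$. Being monic in $x_1$, it would be real. Then $e(t)$ and $c(\lambda+it)(\mu+it)$ would be real as well. Both roots of the last product lie in the upper half-plane, which forces $c=0$. The linear function $x_1-e_1(t)$ would then vanish on the wall, a contradiction.

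The wall is therefore a uniformly moving hyperplane. This is Eqn. (17) with $\varphi$ a first excited state.

In the remaining case, each term vanishes on the wall by itself. A time shift and a Galilean transformation bring a chosen term to $M=\beta^2$ and $a=0$. Expand its initial value in oscillator eigenfunctions $H_n(y)e^{-y^2/2}$ of level $n$, where each polynomial $H_n$ is zero or has degree $n$. The standard free evolution [14] is

$$
\beta_t^{-d/2}\,\zeta^{d/2}\,e^{-y^2/2+ity^2/2\beta^2}\,P(y,\zeta),\qquad P=\sum_{n=0}^L\zeta^nH_n(y), \tag{18}
$$

with $y=x/\beta_t$, $\zeta=e^{-i\arctan(t/\beta^2)}$ and $H_L\ne0$.

As in the Lemma, the polynomials in $(y,\zeta)$ vanishing on the wall have one irreducible generator $U$. Write $P=UV$, and let $k$ be the degree of $U$ in $\zeta$. We show that $k=0$.

Call the part of a polynomial of highest degree in $y$ its *top part*. The top part of $P$ is $\zeta^L$ times a polynomial in $y$. The top parts of $U$ and $V$ are therefore also powers of $\zeta$ times polynomials in $y$. The two powers add up to $L$, and so do the degrees of $U$ and $V$ in $\zeta$. The power in the top part of $U$ must then be $k$.

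On the wall, $y$ is real and $|\zeta|=1$. The polynomial $\zeta^k\bar U(y,1/\zeta)$, with conjugated coefficients, thus vanishes there and is divisible by $U$. Its top part contains no $\zeta$, so $k=0$.

It follows that $U(y)$ divides every $H_n$. A nonzero real or imaginary part of $H_Le^{-y^2/2}$ serves as $\varphi$. For the converse, keep a single level in Eqn. (18). ∎

In one dimension, the admissible trajectories are exactly

$$
x_{\rm wall}(t)=x_0+p_0t+\xi\,\beta_{t-t_*},\qquad \ddot x_{\rm wall}=\frac{\xi}{\beta_{t-t_*}^3}, \tag{19}
$$

where $\xi$ is a zero of a Hermite polynomial. These motions belong to the solvable family of Berry and Klein [6]. Result 5 shows that no other motion admits a packet.

### D. A wall in a uniform or harmonic field

Consider finally the one-dimensional potential $V(x)=fx+\tfrac12\kappa x^2$, with an infinite wall at $x=0$. Without the wall it has Gaussian solutions for all real $f$ and $\kappa$.

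**Result 6.** *With the wall present, a nonzero solution which is a finite sum of polynomials times normalizable Gaussians exists on some time interval if and only if*

- *$f=0$, or*
- *$\kappa>0$ and $f\kappa^{-3/4}$ is a zero of a Hermite polynomial.*

*If $f\ne0$, every such solution is a finite combination of eigenstates of the full oscillator, each of which has a node at the wall.*

*Proof.* We may suppose that the interval contains $t=0$. Let $\eta(t)$ be the classical trajectory starting from rest at the origin. Let $c(t)$ solve $\ddot c=-\kappa c$, with $c(0)=1$ and $\dot c(0)=0$. Passing to the moving frame and applying the lens transformation [14], we write a solution as

$$
\Psi(x,t)=c^{-1/2}e^{i\chi}\,\psi\!\left(\frac{x-\eta}{c},T\right),\qquad T=\int_0^t\frac{dt'}{c^2},
$$

$$
\chi=\frac{\dot c}{2c}(x-\eta)^2+\dot\eta\,(x-\eta)+\int_0^t\left[\tfrac12\dot\eta^2-V(\eta)\right]dt',
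$$

where $\psi$ is free. This map preserves the assumed form.

For $\kappa\ne0$ we have $\eta=f(c-1)/\kappa$ and $c^{-2}=1+\kappa T^2$. The free packet therefore sees a wall at

$$
\frac f\kappa\left(\sqrt{1+\kappa T^2}-1\right).
$$

For $\kappa=0$ it sees a wall at $fT^2/2$. In both cases the acceleration is $f(1+\kappa T^2)^{-3/2}$.

If $f\ne0$, comparison with Eqn. (19) forces

$$
t_*=0,\qquad \kappa=\beta^{-4},\qquad \xi=f\kappa^{-3/4},\qquad x_0=-f/\kappa,\qquad p_0=0.
$$

The motion is not uniform, so the proof of Result 5 shows that every term vanishes on the wall by itself and has these parameters. They describe the ground state of the oscillator. The same proof shows that each level which is present vanishes at the wall.

Conversely, an eigenstate with a node at the wall is a solution. For $f=0$ the potential is even, and the mirror construction applies. ∎

The gravitational bouncer has $\kappa=0$ and $f\ne0$, and so has no solution of this form.

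## V. Conclusions and discussion

The exact results known for one flat wall extend to every finite system of mirrors, with the function $Z$ taking the place of $1-e^{-z_0}$. Among fixed walls, the balanced cones are the only further possibility for plain sums of Gaussians, and they too carry exactly normalizable packets. Even when a plain sum has many terms, the boundary condition is always met by cancellation in pairs. Polynomial prefactors add the remaining harmonic cones, and for round Gaussians the moving walls are those of Eqn. (17).

The classification is unconditional in one dimension, and for plain packets at fixed walls in every dimension. Two cases in higher dimensions remain open: polynomial prefactors attached to a non-diagonalizable $M$, and moving walls for Gaussians which are not round. The Lemma shows that the walls are algebraic in both. The nonexistence statements concern finite sums of normalizable Gaussians, and do not restrict infinite image series such as the one for the square well.
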